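\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{Definable decompositions for graphs of bounded cliquewidth:\\ a short proof by submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

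\begin{document}
\maketitle

\begin{abstract}
\noindent Siebertz proved that, for each bound on cliquewidth, one transduction in monadic second-order logic (MSO) computes clique expressions of bounded width from the graphs alone.
We give a short, self-contained proof based on the submodularity of cut-rank.
It needs neither tangles nor the earlier decomposition theorems for treewidth and linear cliquewidth.
For graphs of cliquewidth at most~$k$, it yields expressions of width~$2^{O(k)}$.
\end{abstract}

\tableofcontents

\paragraph*{AI Declaration.}
The proof and the text of this paper were produced by Claude, an AI model made by Anthropic.

\section{Introduction}

\subsection{Motivation and our results}

A clique expression~\cite{CO} describes a graph by a labeled tree, on which a tree automaton can evaluate any MSO property of the graph~\cite{CE}.
The opposite translation, from automata to formulas, is harder, because a formula sees only the graph.
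The known way around this obstacle is to define a decomposition inside the graph by an MSO transduction.

Boja\'nczyk and Pilipczuk did this for bounded treewidth and thereby proved Courcelle's conjecture~\cite{BP}.
Boja\'nczyk, Grohe, and Pilipczuk treated bounded linear cliquewidth and asked about bounded cliquewidth~\cite{BGP}.
Kalampakas then showed that recognizability and definability in counting MSO coincide for rankwidth at most two~\cite{Kal}.
Recently Siebertz answered the question in full~\cite{Sie}.
We give a new proof of his theorem, with an explicit width bound.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and $\ell=(24k+1)2^{12k}$.
There is an MSO transduction $\mathsf D_k$ from graphs to clique expressions of width at most~$\ell$ with the following properties.
\begin{enumerate}
\item Every graph of cliquewidth at most $k$ has an output.
\item For every graph $G$ and every output $t$ on $G$, sending each leaf of $t$ to the vertex from which it was copied is an isomorphism from the value of $t$ to $G$.
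\end{enumerate}
\end{theorem}

As in~\cite{BGP,Sie}, joins may have any number of unordered inputs, and the formulas use no counting.

The proof in~\cite{Sie} separates tangles in two nested inductions and replaces the separated regions by gadgets.
It uses the flower theory of Clark and Whittle~\cite{CW}, contraction theorems for titanic sets, the treewidth theorem of~\cite{BP}, and an extension of the argument of~\cite{BGP}, which rests on Simon's factorization forests~\cite{Sim}.
We use none of these tools.
Our only external ingredient is the fact that cut-rank is submodular~\cite{OS}.

In fact, the graph plays no role until the last step.
We prove the following statement about arbitrary connectivity functions, in which the formula may test the order of a set against constants.
A \emph{hierarchy} is a rooted tree of nested subsets, and it has \emph{width} at most~$w$ if every union of siblings has order at most~$w$.

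\begin{theorem}\label{thm:hierarchy}
For every $k$ there is an MSO formula $\varphi_k(X,\bar P)$ such that, in every connectivity system of branchwidth at most~$k$ and for suitable values of the set parameters~$\bar P$, the sets $X$ satisfying $\varphi_k(X,\bar P)$ form a hierarchy of width at most~$12k$.
\end{theorem}

\subsection{Sketch of the proof}

Write $\lambda(X)$ for the order of a set $X$, which for graphs is its cut-rank.
We start with the trivial hierarchy and refine it a bounded number of times.
Each refinement acts at all nodes simultaneously.
At one node it sees only the \emph{torso}, that is, the function~$\lambda$ on unions of children.

\paragraph{Arranging minimum cuts along a line.}
Fix a set $W$ of the same order $r$ as the ground set, and suppose that no superset of $W$ has smaller order.
The supersets of order $r$ are the downsets of a partial order, whose elements we call \emph{blocks}.
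We guess a maximal chain of blocks and cut the partial order along it.
The key observation is that every remaining piece has strictly smaller order than the set we started from (Lemma~\ref{lem:incomparable}).
After $2r+1$ rounds only antichains remain, and we have a definable hierarchy whose only undecomposed parts are $W$ and the blocks (Lemma~\ref{lem:linear}).

\paragraph{Firm sets.}
Call a nonempty set \emph{firm} if it cannot be cut into two nonempty parts so that neither part has larger order and one has smaller order.
Firm sets have order at most $3k$.
They also behave like the connected sets of a graph: the union of two intersecting firm sets is firm (Corollary~\ref{cor:firm}).
If only singletons are firm, we can choose $W$ so that all blocks have order less than $r$, and $W$ is a singleton or splits into two sets of order less than $r$.
Induction on $r$ then finishes this case (Lemma~\ref{lem:nofirm}).

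\paragraph{The induction.}
Otherwise we consider the firm sets with at least two elements whose order is as small as possible.
Those that overlap no other such set form a hierarchy, which is definable without parameters.
In each of its torsos that still has such a set, we choose a minimal one as $W$.
No block then contains such a set, and we destroy $W$ itself by splitting off one element.
The least order of a firm set with at least two elements has now increased, which can happen at most $3k+1$ times.

\paragraph{Earlier ideas.}
The plan of defining a tree whose torsos have a linear structure goes back to~\cite{BP} and also underlies~\cite{Kal,Sie}.
Firm sets strengthen the well-linked sets used by Korhonen~\cite{Kor1,Kor2}, and Lemma~\ref{lem:linear} is close in spirit to recent descriptions of all cuts of small order~\cite{LowRank,OSok}.
The passage from nested sets to a tree without counting is due to Campbell and K\"ohler~\cite{CK}.
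We give more precise credit where these ideas occur, and we prove all the versions that we use.

\section{Preliminaries: graphs, transductions, and hierarchies}

\subsection{Clique expressions and transductions}

Graphs are finite, nonempty, simple, and undirected.
We use the clique expressions of~\cite{BGP}.
An expression of \emph{width} $\ell$ is a rooted unordered tree built from three kinds of operations on graphs colored by $[\ell]=\{1,\ldots,\ell\}$.
A leaf $\mathsf{Constant}_i$ creates a vertex of color $i$.
A unary node $\mathsf{Recolor}_f$ applies a map $f\colon[\ell]\to[\ell]$ to all colors.
A node $\mathsf{Join}_J$ forms the disjoint union of its inputs and connects two vertices from different inputs when the set of their colors belongs to $J$.
Here $J$ is a family of subsets of $[\ell]$ of size one or two.
As a relational structure, an expression has a child relation and a unary predicate for each operation.

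On graphs, MSO quantifies over vertices and vertex sets.
An \emph{MSO transduction} is a finite composition of the following steps: guessing a unary predicate, filtering by an MSO sentence, making a fixed number of copies of the universe, defining new relations by MSO formulas, and restricting the universe by an MSO formula~\cite{BGP}.
The \emph{origin} of an output element is the input element from which it was copied.

\subsection{Systems and hierarchies}\label{sec:systems}

A \emph{system} is a pair $(V,\lambda)$, where $V$ is a finite nonempty set and $\lambda\colon2^V\to\mathbb N$ satisfies $\lambda(\varnothing)=0$ and, for all $X,Y\subseteq V$,
\begin{align}
\lambda(X\cap Y)+\lambda(X\cup Y)&\leq\lambda(X)+\lambda(Y),\label{eq:sub}\\
\lambda(X\setminus Y)+\lambda(Y\setminus X)&\leq\lambda(X)+\lambda(Y).\label{eq:pos}
\end{align}
We call $\lambda(X)$ the \emph{order} of $X$.
In particular, both $X\cup Y$ and $X\setminus Y$ have order at most $\lambda(X)+\lambda(Y)$.
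We allow $\lambda(V)>0$, so the \emph{restriction} of $\lambda$ to the subsets of a nonempty set is again a system.
A \emph{connectivity system} is a system in which $\lambda(X)=\lambda(V\setminus X)$ for all $X$.
Under this symmetry, \eqref{eq:pos} follows by applying \eqref{eq:sub} to $X$ and $V\setminus Y$.

Two sets \emph{overlap} if they intersect and neither contains the other.
A \emph{hierarchy} on $V$ is a family of nonempty subsets of $V$ that contains $V$ and all singletons and has no two overlapping members.
Its members are the \emph{nodes} of a rooted tree under inclusion.
The singletons are the \emph{leaves}, and all other nodes are \emph{inner}.
The \emph{children} of an inner node $X$ are the maximal nodes properly contained in $X$.
There are at least two of them, and they partition $X$.

The \emph{torso} at an inner node $X$ is the system whose elements are the children of $X$ and in which a set of children has the order of its union.
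If all children are leaves, we identify the torso with the restriction to $X$.
Let $\cN_w$ be the class of systems in which every set has order at most $w$.
A hierarchy has \emph{width} at most $w$ if all its torsos belong to $\cN_w$.
A connectivity system has \emph{branchwidth} at most $k$ if it has a hierarchy of width at most~$k$ in which every inner node has two children.
This is the usual notion, with the branch decomposition rooted at an edge.

Formulas on systems are MSO formulas with atoms $x=y$, $x\in X$, and $\lambda(X)\leq i$ for constants $i$.
Once the set parameters $\bar P$ are given values, a formula $\varphi(X,\bar P)$ \emph{defines} the family of all sets $X$ that satisfy it.

For a graph $G$, the \emph{cut-rank} $\rho(X)$ is the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and $V(G)\setminus X$.
Cut-rank is symmetric and satisfies \eqref{eq:sub}, so $(V(G),\rho)$ is a connectivity system~\cite{OS}.
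Its branchwidth is the \emph{rankwidth} of $G$.
We need two simple observations.

First, rankwidth is at most cliquewidth~\cite{OS}.
Indeed, let $U$ be the vertex set of some of the inputs of one Join in an expression of width $k$.
Vertices of $U$ that have the same color at this Join have the same neighbors outside $U$, so $\rho(U)\leq k$.
Merging the inputs of each Join two at a time gives the required hierarchy.
The same argument applies to the original expressions of~\cite{CO}.

Second, every formula on $(V(G),\rho)$ translates into an MSO formula on $G$.
The atom $\rho(X)\leq i$ says that among any $i+1$ distinct vertices of $X$ there is a nonempty subset in which every vertex outside $X$ has an even number of neighbors.
For fixed $i$, this is a first-order condition.

\subsection{From hierarchies to clique expressions}

A formula can quantify over the nodes of a definable hierarchy, since they are sets.
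To guess labels for the nodes, we must also represent them by elements.
This was done with counting in~\cite{Boj,CGKKK} and without counting by Campbell and K\"ohler~\cite{CK}.

\begin{lemma}\label{lem:names}
There is an MSO formula, using a predicate for membership in a family $\cF$ and four set parameters, with the following property.
For every hierarchy $\cF$ on a set $V$, some values of the parameters make it define an injection $\nu$ from the inner nodes of $\cF$ to $V$.
\end{lemma}

The next proposition reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:hierarchy}.

\begin{proposition}\label{prop:compile}
For every $w$ and every MSO formula $\varphi(X,\bar P)$ on graphs, there is an MSO transduction from graphs to clique expressions of width at most $(2w+1)2^w$ that satisfies Theorem~\ref{thm:main}\textup{(ii)}.
It has an output on every graph $G$ on which $\varphi$ defines, for some parameters, a hierarchy of width at most $w$ in $(V(G),\rho)$.
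\end{proposition}

Both statements are independent of the main argument, and we prove them in Appendix~\ref{app:deferred}.

\section{Combining definable hierarchies}

\subsection{Refining all torsos at once}

All classes of systems are closed under isomorphism.
A class $\cC$ \emph{reduces} to a class $\cD$ if there is one formula that, in every system of $\cC$ and for suitable parameters, defines a hierarchy with all torsos in $\cD$.
A class is \emph{$w$-decomposable} if it reduces to $\cN_w$.
The second part of the following lemma corresponds to the parallel application lemma of~\cite[Lemma~5.6]{BGP}.

\begin{lemma}\label{lem:combine}
The class $\cN_w$ is $w$-decomposable, and so is every finite union of $w$-decomposable classes.
Moreover, every class that reduces to a $w$-decomposable class is $w$-decomposable.
\end{lemma}
\begin{proof}
For $\cN_w$, take the hierarchy consisting of $V$ and the singletons.
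For a union of two classes, an additional parameter selects one of the two formulas by being empty or nonempty.

Suppose that $\varphi$ reduces $\cC$ to $\cD$ and that $\psi$ reduces $\cD$ to $\cN_w$.
In a system of $\cC$, let $\cF$ be the hierarchy given by $\varphi$.
For each inner node $X$, choose parameters for which $\psi$ defines a hierarchy of width at most $w$ on the torso at $X$.
Replace each member of this hierarchy by its union, and add all resulting sets to $\cF$.
We obtain a hierarchy $\cF'$ on $V$ whose torsos are those of the local hierarchies, so its width is at most $w$.

It remains to define $\cF'$.
Every node has at most one parent, so the values of one parameter of $\psi$ in all the torsos can be recorded together as one set of nodes.
By Lemma~\ref{lem:names}, a set of nodes can be recorded by two subsets of $V$, one for its leaves and one for the images of its inner nodes under $\nu$.
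To evaluate $\psi$ in the torso at $X$, let element variables range over children of $X$, let set variables range over unions of children, and read membership as inclusion.
The atoms about order keep their meaning.
This gives one formula for $\cF'$.
\end{proof}

\subsection{Arranging minimum cuts along a line}\label{sec:linear}

Fix a system $(V,\lambda)$ and put $r=\lambda(V)$.
A nonempty set $W$ is \emph{linked} if it has order $r$ and all its supersets have order at least $r$.
Fix such a set, and call its supersets of order $r$ \emph{tight}.
By \eqref{eq:sub}, unions and intersections of tight sets are tight.

As for minimum cuts in networks~\cite{PQ}, we describe the tight sets by a preorder.
For $x,y\in V\setminus W$, write $x\preceq y$ if every tight set containing $y$ contains $x$.
Write $x\prec y$ if $x\preceq y$ and $y\not\preceq x$.
The set $W\cup\{x:x\preceq y\}$ is the intersection of all tight sets containing~$y$.
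Hence the tight sets are exactly the unions of $W$ with a downward closed subset of $V\setminus W$.
The equivalence classes of $\preceq$ are the \emph{blocks} of $W$.
An \emph{interval} is a difference $D'\setminus D$ of tight sets $D\subseteq D'$.
Every block is an interval, and every interval is a union of blocks and has order at most $2r$.

\begin{lemma}\label{lem:trim}
Let $S\subseteq V\setminus W$ and let $D$ be tight.
\begin{enumerate}
\item We have $\lambda(S\cap D)\leq\lambda(S)$, with equality only if $S\cup D$ is tight.
\item We have $\lambda(S\setminus D)\leq\lambda(S)$, with equality only if $D\setminus S$ is tight.
\item Every interval contained in $S$ has order at most $\lambda(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $S\cup D$ and $D\setminus S$ contain $W$, so they have order at least $r=\lambda(D)$.
Thus (i) follows from \eqref{eq:sub} and (ii) from \eqref{eq:pos}.
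For (iii), an interval $D'\setminus D\subseteq S$ equals $(S\cap D')\setminus D$.
\end{proof}

The next lemma provides the decreasing measure.
It is related to the bound of Oum and Soko\l{}owski on skew matchings in the digraph that describes the minimum cuts~\cite[Section~4]{OSok}, which extends a structure theorem for cut-rank from~\cite{LowRank}.

\begin{lemma}\label{lem:incomparable}
Let $c\in S\subseteq V\setminus W$, and suppose that some $a\in S$ satisfies $a\prec c$ or $c\prec a$.
Then the set $I$ of elements of $S$ that are incomparable with $c$ satisfies $\lambda(I)<\lambda(S)$.
\end{lemma}
\begin{proof}
The sets $L=W\cup\{x:x\preceq c\}$ and $M=V\setminus\{x:c\preceq x\}$ are tight, and
\[
I=(S\cap M)\setminus L=(S\setminus L)\cap M.
\]
If $a\prec c$, then $L\setminus(S\cap M)$ contains $c$ but not $a$, so it is not tight.
Lemma~\ref{lem:trim} gives $\lambda(I)<\lambda(S\cap M)\leq\lambda(S)$.
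If $c\prec a$, then $(S\setminus L)\cup M$ contains $a$ but not $c$, so it is not tight.
In this case Lemma~\ref{lem:trim} gives $\lambda(I)<\lambda(S\setminus L)\leq\lambda(S)$.
\end{proof}

We can now decompose everything except $W$ and its blocks, as shown in Figure~\ref{fig:linear}.

\begin{lemma}\label{lem:linear}
For every $r$ there is a formula with the following property.
Given a system with $\lambda(V)=r$ and a linked set $W$, it defines for suitable parameters a hierarchy in which $W$ and its blocks are nodes, all children of these nodes are leaves, and the torsos at all other inner nodes belong to $\cN_{2r}$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,
  box/.style={draw,rounded corners=2pt,fill=blue!10,inner sep=4pt},
  open/.style={draw,rounded corners=2pt,fill=orange!20,inner sep=4pt}]
\node[open] (w) at (0,0) {$W$};
\node[box] (d) at (2.5,0) {$D$};
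\node[box] (e) at (5.5,0) {$D'$};
\node[box] (v) at (8.5,0) {$V$};
\draw[dashed] (w)--(d);
\draw (d)--(e);
\draw[dashed] (e)--(v);
\node[box] (g) at (5.5,-1) {gap $D'\setminus D$};
\draw (e)--(g);
\foreach \x in {4,5.5,7}{
  \node[open] (b) at (\x,-2) {block};
  \draw (g)--(b);
}
\end{tikzpicture}
\caption{The hierarchy of Lemma~\ref{lem:linear}, rooted at $V$.
The horizontal path consists of tight sets, and the blocks in each gap are pairwise incomparable.}
\label{fig:linear}
\end{figure}

\begin{proof}
With $W$ as a parameter, tightness and $\preceq$ are definable.
A \emph{gap} of an inclusion chain of tight sets is the difference of two consecutive members.
Call a gap \emph{flat} if it contains no elements $x\prec y$.
For $t=0,\ldots,2r+1$, we define a chain $\cL_t$ of tight sets from $W$ to $V$ in which every gap is flat or has order at most $2r-t$.
We start with $\cL_0=\{W,V\}$.

Let $S=D'\setminus D$ be a gap of $\cL_t$ that is not flat.
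Choose a sequence $c_1\prec\cdots\prec c_m$ in $S$ with $m\geq2$ that cannot be extended by inserting an element of $S$ at any position.
Add to the chain the tight sets
\[
D_i=D'\setminus\{x:c_i\preceq x\}
\quad\text{and}\quad
D_i^+=D'\setminus\{x:c_i\prec x\}
\qquad(1\leq i\leq m).
\]
With $D_0^+=D$, we have $D_0^+\subseteq D_1\subseteq D_1^+\subseteq\cdots\subseteq D_m\subseteq D_m^+=D'$.
The new gap $D_i^+\setminus D_i$ is the block of $c_i$ and hence flat.
An element $x$ of $D_i\setminus D_{i-1}^+$ satisfies $c_i\not\preceq x$, and also $c_{i-1}\prec x$ if $i>1$.
If $x\prec c_i$, we could insert $x$ into the sequence, so $x$ is incomparable with $c_i$.
Since $m\geq2$, Lemma~\ref{lem:incomparable} applies to $c_i$.
Together with Lemma~\ref{lem:trim}(iii), it shows that the interval $D_i\setminus D_{i-1}^+$ has order less than $\lambda(S)$.

Doing this in every gap that is not flat gives $\cL_{t+1}$.
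One parameter records all the chosen elements $c_i$.
For each of them, $D'$ is the least member of $\cL_t$ containing it, so $\cL_{t+1}$ is definable from $\cL_t$ and this parameter.

All gaps of $\cL_{2r+1}$ are flat, because orders are nonnegative.
Our hierarchy consists of the members of this chain, its gaps, the blocks, and the singletons.
A member $D'\neq W$ of the chain has two children, namely its predecessor $D$ and the gap $D'\setminus D$.
These three sets have order at most $2r$.
If the gap is not a block, its children are blocks.
For every union $U$ of these blocks, flatness implies that $D\cup U$ is tight.
Thus $U$ is an interval and $\lambda(U)\leq2r$.
\end{proof}

\section{Firm sets}

\subsection{Cracks and uncrossing}

A \emph{crack} of a set $Z$ is an ordered pair $(P,Q)$ of disjoint sets with union $Z$ such that
\[
Q\neq\varnothing,\qquad\lambda(P)\leq\lambda(Z),\qquad\lambda(Q)<\lambda(Z).
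\]
Then $Q\neq Z$, so $P$ is nonempty as well.
A nonempty set is \emph{firm} if it has no crack.
Singletons are firm, and so are all nonempty sets of order zero.
Whether $Z$ is firm depends only on the restriction to $Z$.

This notion lies between two known ones.
An extreme set has smaller order than all its nonempty proper subsets~\cite{NI}, and is therefore firm.
A firm set is well-linked in the sense of Korhonen~\cite{Kor1}, which means that it cannot be cut into two sets that both have smaller order.
Part (iii) of Corollary~\ref{cor:firm} below is the analogue of his transitivity lemma~\cite[Lemma~6.3]{Kor1}.
The asymmetry in the definition of a crack is what gives us part (i) in addition.

\begin{lemma}\label{lem:crack}
If $Z$ has a crack, then it has a crack $(P,Q)$ such that every firm subset of $Z$ is contained in $P$ or in $Q$.
\end{lemma}
\begin{proof}
Choose a crack with $\lambda(P)+\lambda(Q)$ minimum and, subject to this, with $Q$ as large as possible.
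Let $A\subseteq Z$ be a firm set that meets $Q$.

Suppose that $\lambda(A\cap P)>\lambda(A)$.
Then \eqref{eq:sub} gives $\lambda(P\cup A)<\lambda(P)$.
Since $A\setminus Q=A\cap P$, \eqref{eq:pos} gives $\lambda(Q\setminus A)<\lambda(Q)$.
Hence $(Q\setminus A,P\cup A)$ is a crack with a smaller sum, a contradiction.

Thus $\lambda(A\cap P)\leq\lambda(A)$.
As $(A\cap P,A\cap Q)$ is not a crack of $A$, we have $\lambda(A\cap Q)\geq\lambda(A)$.
Now \eqref{eq:sub} gives $\lambda(Q\cup A)\leq\lambda(Q)$, and \eqref{eq:pos} gives $\lambda(P\setminus A)\leq\lambda(P)$.
So $(P\setminus A,Q\cup A)$ is a crack whose sum is no larger, and the choice of $Q$ forces $A\subseteq Q$.
\end{proof}

\begin{corollary}\label{cor:firm}
The following hold in every system.
\begin{enumerate}
\item If $A$ and $B$ are firm and intersect, then $A\cup B$ is firm and has order at most $\max\{\lambda(A),\lambda(B)\}$.
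\item Every firm subset of a set $Z$ is contained in a firm set of order at most $\lambda(Z)$.
\item If all children of an inner node of a hierarchy are firm, then a set of these children is firm in the torso if and only if its union is firm.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), a crack of $A\cup B$ as in Lemma~\ref{lem:crack} would have both $A$ and $B$ in one part, leaving the other part empty.
So $A\cup B$ is firm.
By \eqref{eq:pos}, after possibly exchanging $A$ and $B$, we have $\lambda(A\setminus B)\leq\lambda(A)$.
Since $(A\setminus B,A\cap B)$ is not a crack, $\lambda(A\cap B)\geq\lambda(A)$, and \eqref{eq:sub} gives $\lambda(A\cup B)\leq\lambda(B)$.

For (ii), as long as $Z$ is not firm, replace it by the part of the crack from Lemma~\ref{lem:crack} that contains the given firm set.
This shrinks $Z$ without increasing its order.

For (iii), a crack in the torso gives a crack of the union.
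Conversely, if the union has a crack, Lemma~\ref{lem:crack} provides one that splits no child.
\end{proof}

Firm sets also respect the blocks of Section~\ref{sec:linear}.

\begin{lemma}\label{lem:firmblocks}
If $W$ is linked, every firm set $B\subseteq V\setminus W$ is contained in a block of $W$ or is a union of blocks of $W$.
\end{lemma}
\begin{proof}
If $B$ is not contained in a block, there is a tight set $D$ such that $B\cap D$ and $B\setminus D$ are nonempty.
Both have order at most $\lambda(B)$ by Lemma~\ref{lem:trim}.
Neither inequality is strict, since $B$ has no crack.
By the same lemma, $B\cup D$ and $D\setminus B$ are tight, and $B$ is their difference.
\end{proof}

Branchwidth enters the proof only through the next lemma.
It is a form of the familiar bound on well-linked sets, for which see~\cite{RS,Kor2}.

\begin{lemma}\label{lem:bound}
In a connectivity system of branchwidth at most $k$, every firm set has order at most $3k$.
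\end{lemma}
\begin{proof}
Let $A$ be firm, put $B=V\setminus A$, and assume that $\lambda(A)=\lambda(B)>k$.
Take a hierarchy of width at most $k$ in which all inner nodes have two children.
Let $X$ be a minimal node with $\lambda(X\cap B)>k$.
It is not a leaf, since then $X\cap B$ would be $X$ or empty.
By considering its two children, we get $\lambda(X\cap B)\leq2k$.

Since $\lambda(X\setminus A)>k\geq\lambda(X)$, \eqref{eq:pos} gives $\lambda(A\setminus X)<\lambda(A)$.
It follows that $\lambda(A\cap X)\geq\lambda(A)$, as otherwise $(A\cap X,A\setminus X)$ would be a crack.
By symmetry and \eqref{eq:sub}, we obtain $\lambda(B\setminus X)=\lambda(A\cup X)\leq\lambda(X)\leq k$.
Therefore $\lambda(B)\leq2k+k$.
\end{proof}

\subsection{Systems in which only singletons are firm}

Let $\cB_r$ be the class of systems with $\lambda(V)\leq r$ in which every firm set is a singleton.
These systems will be the terminal case of the induction.

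\begin{lemma}\label{lem:nofirm}
The class $\cB_r$ is $2r$-decomposable.
\end{lemma}
\begin{proof}
We use induction on $r$.
A system in $\cB_0$ has one element, because its ground set is firm.
For $r\geq1$, it suffices by Lemma~\ref{lem:combine} to reduce $\cB_r\setminus\cB_{r-1}$ to $\cN_{2r}\cup\cB_{r-1}$.
So consider a system in $\cB_r$ with $\lambda(V)=r$.
Let $W$ be inclusion-minimal among the linked sets all of whose blocks have order less than $r$.
Such sets exist, since $V$ is linked and has no blocks.

We claim that if $|W|\geq2$, then $W$ can be partitioned into two sets of order less than~$r$.
Take a crack $(P,Q)$ of $W$, so that $\lambda(P)\leq r$ and $\lambda(Q)<r$.
Suppose that $P$ is linked.
Every tight set for $W$, including $W$ itself, is then tight for $P$.
Hence every block of $P$ lies in $Q$ or in a block of $W$.
By Lemma~\ref{lem:trim}(iii), applied to the linked set $P$, all blocks of $P$ have order less than $r$.
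This contradicts the minimality of $W$.

Thus $P$ is not linked, and a superset $Y$ of $P$ of minimum order has $\lambda(Y)<r$.
We have $\lambda(Y\cup W)\geq r=\lambda(W)$ because $W$ is linked, and $\lambda(Y\setminus Q)\geq\lambda(Y)$ because $Y\setminus Q$ contains $P$.
Now \eqref{eq:sub} and \eqref{eq:pos} give
\[
\lambda(W\cap Y)\leq\lambda(Y)<r,
\qquad
\lambda(W\setminus Y)=\lambda(Q\setminus Y)\leq\lambda(Q)<r.
\]
Neither set equals $W$, so both are nonempty, and the claim follows.

Take the hierarchy of Lemma~\ref{lem:linear}.
If $|W|\geq2$, add the two parts of $W$, using two more parameters.
The torsos at these parts and at the blocks are restrictions to sets of order less than $r$, so they belong to $\cB_{r-1}$.
All other torsos, including the one at $W$, belong to~$\cN_{2r}$.
\end{proof}

\section{The induction and the final encoding}

\subsection{Raising the least order of a firm set}

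Fix an integer $s\geq0$.
For $0\leq r\leq s+1$, let $\cK_r$ be the class of systems in which
\begin{itemize}[itemsep=1pt]
\item the ground set has order at most $2s$,
\item every firm set has order at most $s$, and
\item every firm set with at least two elements has order at least $r$.
\end{itemize}
Fix $r\leq s$.
In a system of $\cK_r$, call a set \emph{critical} if it is firm, has at least two elements, and has order exactly $r$.
Since $r$ is fixed, this property is definable.
Parts (i) and (ii) of Corollary~\ref{cor:firm} and the definition of $\cK_{r+1}$ give the following three facts, respectively.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3.2em]
\item The union of two intersecting critical sets is critical.
\item Every superset of a critical set has order at least $r$.
\item If a nonempty set has order at most $2s$ and contains no critical set, then the restriction to it belongs to $\cK_{r+1}$.
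\end{enumerate}
Let $\cK_r^*$ consist of the systems in $\cK_r$ whose ground set is critical and in which every other critical set overlaps some critical set.

We first take the critical sets that overlap no critical set.
This is the way in which one obtains the tree of a partitive family, such as the modular decomposition~\cite{CHM,CGKKK}.

\begin{lemma}\label{lem:canonical}
The class $\cK_r$ reduces to $\cK_r^*\cup\cK_{r+1}$.
\end{lemma}
\begin{proof}
Let $\cF$ consist of $V$, the singletons, and the critical sets that overlap no critical set.
This is a definable hierarchy, and none of its nodes overlaps a critical set.
Let $X$ be an inner node.
All its children are firm.
By Corollary~\ref{cor:firm}(iii), the torso at $X$ belongs to $\cK_r$, and its critical sets correspond to the critical unions of at least two children.

Let $A\neq X$ be such a union.
Then $A$ is not a node, so it overlaps a critical set $B$.
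The set $B$ meets $X$, does not contain $X$, and does not overlap $X$.
Hence $B\subseteq X$.
It meets both $A$ and $X\setminus A$, so it meets at least two children.
As it overlaps no child, it is a union of children.

We have shown that, in the torso, every critical set other than the ground set overlaps a critical set.
By (C1), a maximal critical set of the torso must therefore be its ground set.
So the torso belongs to $\cK_r^*$ if it has a critical set, and to $\cK_{r+1}$ otherwise.
\end{proof}

One application of Lemma~\ref{lem:linear} removes the remaining critical sets.

\begin{lemma}\label{lem:overlap}
The class $\cK_r^*$ reduces to $\cN_{2s}\cup\cK_{r+1}$.
\end{lemma}
\begin{proof}
Let $W$ be an inclusion-minimal critical set.
It is linked, by (C2) and because $\lambda(V)=r$.

We claim that no block $K$ of $W$ contains a critical set.
Otherwise let $A$ be a maximal critical subset of $K$.
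Since $A\neq V$, it overlaps a critical set $B$.
By (C1) and the maximality of $A$, the set $B$ is not contained in $K$, although it meets $K$.
If $B$ is disjoint from $W$, then Lemma~\ref{lem:firmblocks} gives $K\subseteq B$.
If $B$ meets $W$, then $W\cup B$ is critical by (C1), and hence tight.
A tight set that meets a block contains it, so again $K\subseteq B$.
In both cases $A\subseteq B$, a contradiction.

Choose $v\in W$ and add $W\setminus\{v\}$ to the hierarchy of Lemma~\ref{lem:linear}, using one more parameter.
The singleton $\{v\}$ is firm and so has order at most $s$.
Hence $W\setminus\{v\}$ has order at most $r+s\leq2s$, and it contains no critical set by the minimality of $W$.
The blocks have order at most $2r\leq2s$.
By (C3), the torsos at $W\setminus\{v\}$ and at the blocks belong to $\cK_{r+1}$.
All other torsos, including the one at $W$, belong to $\cN_{2s}$.
\end{proof}

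\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Put $s=3k$.
We show by downward induction on $r$ that $\cK_r$ is $4s$-decomposable.
For $r=s+1$, this follows from Lemma~\ref{lem:nofirm}, since $\cK_{s+1}\subseteq\cB_{2s}$.
Suppose that $r\leq s$ and that $\cK_{r+1}$ is $4s$-decomposable.
By Lemmas~\ref{lem:overlap} and~\ref{lem:combine}, so is $\cK_r^*$.
By Lemmas~\ref{lem:canonical} and~\ref{lem:combine}, so is $\cK_r$.
Finally, a connectivity system has $\lambda(V)=0$, so it belongs to $\cK_0$ by Lemma~\ref{lem:bound} whenever its branchwidth is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has cliquewidth at most $k$, then $(V(G),\rho)$ has branchwidth at most $k$.
Translate the formula $\varphi_k$ of Theorem~\ref{thm:hierarchy} into a formula on graphs as in Section~\ref{sec:systems}, and apply Proposition~\ref{prop:compile} with $w=12k$.
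\end{proof}

\subsection{Recognizability and matroids}

Siebertz deduces from Theorem~\ref{thm:main}, by the argument of~\cite[Theorem~3.5]{BGP}, that a graph language of bounded cliquewidth is recognizable exactly when it is definable in counting MSO~\cite{Sie}.
That deduction applies unchanged to our transduction.

Theorem~\ref{thm:hierarchy} also applies to a matroid with rank function $\operatorname{rk}$ and ground set $V$, where $\lambda(X)=\operatorname{rk}(X)+\operatorname{rk}(V\setminus X)-\operatorname{rk}(V)$.
Here $\lambda(X)\leq i$ holds exactly when the union of a basis of $X$ and a basis of $V\setminus X$ becomes independent after deleting at most $i$ elements.
So, for matroids of bounded branchwidth, a hierarchy of bounded width is definable with parameters from the independence predicate, without any assumption on representability.

\appendix
\section{Deferred proofs}\label{app:deferred}

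\subsection{Representing nodes by elements}

We follow two ideas from the literature.
Two definable choices of a child at each node give an injection into the leaves~\cite{Boj,CGKKK}, and subtrees that alternately take one child and all children can replace counting~\cite{CK}.

\begin{proof}[Proof of Lemma~\ref{lem:names}]
Given $P\subseteq V$, say that a leaf $\{v\}$ \emph{wins} if $v\in P$, and that an inner node wins if it has a child that does not win.
A node that does not win \emph{loses}.

We first show that winning is definable.
For a node $X$ and a nonempty set $B\subseteq X$, call a node $Y\subseteq X$ \emph{visited} if it meets $B$.
A visited node is \emph{positive} if it is a winning leaf or an inner node with exactly one visited child.
It is \emph{negative} if it is a losing leaf or an inner node all of whose children are visited.
Call $B$ a \emph{certificate} for $X$ if $X$ is positive, all visited children of positive nodes are negative, and all visited children of negative nodes are positive.
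This is an MSO condition.
If it holds, induction from the leaves shows that positive nodes win and negative nodes lose.
Conversely, if $X$ wins, descend from $X$ by taking one losing child at each winning node and all children at each losing node.
The leaves reached form a certificate.
So $X$ wins if and only if it has a certificate.

A \emph{selector} assigns to each inner node one of its children.
Given a selector $a$, mark the nodes from the root downwards, leaving a node unmarked exactly when it is $a(X)$ for a marked node $X$.
Let $P_a$ be the set of elements at marked leaves.
For the parameter~$P_a$, the winning nodes are exactly the marked nodes.
At a winning inner node $X$, we can thus define $a(X)$ as the unique losing child.

Now take selectors $a$ and $b$ that differ at every inner node.
Every node is marked for at least one of them.
Put $c(X)=a(X)$ if $X$ is marked for $a$, and $c(X)=b(X)$ otherwise.
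The selector $c$ is definable from $P_a$ and $P_b$.
Repeat the construction with two selectors that differ everywhere and both avoid $c(X)$ whenever $X$ has at least three children.
With two more parameters, we obtain a definable selector that avoids $c$ at all these nodes.
At nodes with two children, replace its value by the child other than $c(X)$.
The result is a definable selector $d$ with $d(X)\neq c(X)$ everywhere.

Let $\nu(X)$ be the element at the leaf reached from $d(X)$ by following $c$.
It is the unique $v\in d(X)$ that lies in $c(Y)$ for every inner node $Y$ with $v\in Y\subseteq d(X)$, so $\nu$ is definable.
On the path from this leaf to the root, $d(X)$ is the first node that is not selected by $c$ at its parent.
Hence $\nu(X)$ determines $X$.
\end{proof}

\subsection{Hierarchies to clique expressions}

Fix a graph $G$ with adjacency matrix $M$ over $\mathbb F_2$ and a hierarchy of width at most $w$ in $(V(G),\rho)$.
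Put $\ell=(2w+1)2^w$.
Two vertices of a set $U$ are \emph{$U$-twins} if they have the same neighbors outside $U$.
This equivalence relation has at most $2^{\rho(U)}$ classes.
The next lemma shows that one Join suffices at each node, however many children it has.

\begin{lemma}\label{lem:colors}
Every inner node $X$ has a coloring $\gamma_X\colon X\to[\ell]$ such that
\begin{enumerate}
\item vertices of the same color are $X$-twins,
\item for each child $Y$ of $X$, any two $Y$-twins have the same color, and
\item the adjacency of two vertices in different children depends only on their colors.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $R,C\subseteq X$ with $|R|=|C|$ maximum such that no child meets both sets and $M[R,C]$ is invertible, allowing empty sets.
The union of the children meeting $R$ has cut-rank at most $w$, so $|R|\leq w$.
Partition $X$ into at most $2w+1$ \emph{groups}: each child that meets $R\cup C$ is a group, and the union of the remaining children, if there are any, is one more group.
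Every group has cut-rank at most $w$.
Color each vertex by its group $U$ and its class of $U$-twins.
This uses at most $\ell$ colors and satisfies (i) and (ii).

For (iii), let $u,v$ lie in different children, and let $u',v'$ be another such pair with the same respective colors.
If $u$ and $v$ lie in different groups, then $M[u,v]=M[u',v]=M[u',v']$.
Otherwise all four vertices lie in the last group.
The matrix $M[R\cup\{u\},C\cup\{v\}]$ is then singular by maximality, so
\[
M[u,v]=M[u,C]\,M[R,C]^{-1}M[R,v],
\]
where the right-hand side is zero if $R$ is empty.
The same equation holds for $u',v'$.
The two right-hand sides agree, because $R\cup C$ lies outside the last group.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compile}]
We first turn a hierarchy of width at most $w$ into an expression.
Label each leaf $\{v\}$ by $\mathsf{Constant}_1$ and put $\gamma_{\{v\}}(v)=1$.
Label each inner node $X$ by $\mathsf{Join}_J$, where $J$ consists of the sets $\{\gamma_X(u),\gamma_X(v)\}$ for adjacent vertices $u,v$ in different children of $X$.
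For a child $Y$ of $X$, Lemma~\ref{lem:colors}(i) at $Y$ and (ii) at $X$ give a map $f$ with $\gamma_X=f\circ\gamma_Y$ on $Y$.
Insert a node $\mathsf{Recolor}_f$ between $Y$ and $X$.
By induction and Lemma~\ref{lem:colors}(iii), the subexpression at $X$ has value $G[X]$ with the coloring $\gamma_X$.

The transduction guesses the parameters of $\varphi$ and of Lemma~\ref{lem:names}, and checks that they define a hierarchy and an injection $\nu$ from its inner nodes to $V(G)$.
It makes four copies of $V(G)$.
The first copy of $v$ represents the leaf $\{v\}$, and the second copy of $\nu(X)$ represents the inner node $X$.
The third and fourth copies represent the Recolor nodes above the nonroot leaves and the nonroot inner nodes, respectively.
The child relation is definable from inclusion, and the unused copies are deleted.
The transduction then guesses an operation of the appropriate kind at each node.

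Finally, as in~\cite[Lemma~5.3]{BGP}, it checks the result while the adjacency of $G$ is still available on the leaves.
The colors of a leaf at all its ancestors are determined by the labels on its path to the root, and an MSO formula can quantify over them using $\ell$ sets.
Two distinct leaves are adjacent in the value of the expression exactly when the set of their colors at their least common ancestor belongs to the family $J$ of that Join.
The filter requires this relation to agree with adjacency in $G$, after which all auxiliary relations are dropped.
Every output therefore satisfies Theorem~\ref{thm:main}(ii).
If $\varphi$ defines a hierarchy of width at most $w$, the expression constructed above passes the filter.
\end{proof}

\end{document}
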